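\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

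\title{Higher-dimensional intrinsic persistence of geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that the one-dimensional Rips persistence of a compact geodesic space is governed by isometrically embedded circles. We extend this correspondence to higher dimensions. In every compact geodesic space, the inclusion of Rips complexes from scale $r$ to scale $s$ is $2$-connected unless there is such a circle with length in $[3r,3s)$. On a closed Riemannian manifold we count the two-dimensional bars born at each scale exactly, and deduce that mod $2$ persistent homology detects every critical value of the persistent fundamental group. For every metric, each member of a shortest homology basis, of length $\ell$, starts a three-dimensional bar at $\ell/3$. Under a non-resonance condition, satisfied by generic metrics and by all metrics on orientable surfaces, it changes the homology at every scale $k\ell/(2k+1)$, in degrees determined by the Morse index of its $k$-th iterate.
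\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology records the scales at which the Rips complexes of a metric space change. For a geodesic space one would like to read each such scale as the size of a geometric feature. Virk \cite{V1} achieved this in dimension one. Each critical value $c$ of the persistent fundamental group comes from a geodesic circle, that is, an isometrically embedded circle, of length $3c$ (see also Plaut and Wilkins \cite{PW}). On a closed Riemannian manifold the one-dimensional bars are the intervals $(0,\ell_i/3]$, where the $\ell_i$ are the lengths of a shortest homology basis.

The last section of \cite{V1} predicts that, in good situations, geodesic circles also create three-dimensional classes, and that homology may thereby reveal all critical values of the fundamental group. The model is the circle of length $\ell$, whose Rips complex turns from $S^{2k-1}$ into $S^{2k+1}$ at the scale $k\ell/(2k+1)$ \cite{AA}. The difficulty is that these scales are comparable to $\ell$, so distant points of the ambient space could fill in the new classes. Our main results are the following.
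\begin{enumerate}
\item Theorem \ref{ThmConn}: in any compact geodesic space, $\Rips(X,r)\to\Rips(X,s)$ is $2$-connected if no geodesic circle has length in $[3r,3s)$. Thus geodesic circles account for all births in $H_2$ and $\pi_2$, as well as all deaths in $\pi_1$.
\item Theorems \ref{ThmCocycle} and \ref{ThmCount}: an exact count of the two-dimensional bars born at any positive scale. On a manifold it specifies which circles contribute.
\item Corollary \ref{CorDetect}: on a closed Riemannian manifold, each critical value of the fundamental group is an endpoint of a mod $2$ bar of dimension $1$ or $2$. This fails for other characteristics, and it fails for metric graphs.
\item Theorem \ref{ThmHigher}: the circles of \cite{V1} change the homology at the scales $k\ell/(2k+1)$, always for $k=1$ and under a non-resonance condition for $k\geq2$.
\item Corollary \ref{CorInfinite}: for a generic metric on a closed manifold which is not simply connected, the Rips complexes have homology in arbitrarily high dimensions.
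\end{enumerate}
The next statement collects the consequences for a shortest basis. The terminology is explained in Section \ref{SectPre}.

\begin{Theorem}\label{ThmMain}
Let $M$ be a closed Riemannian manifold, let $\FF$ be a field, and let $a_1,\dots,a_m$ be a shortest basis of $H_1(M;\FF)$, with lengths $\ell_1,\dots,\ell_m$. The Rips persistent homology of $M$ over $\FF$ has the following properties.
\begin{enumerate}
\item For $c>0$, the number of $2$-dimensional bars born at $c$, plus the number of indices with $\ell_i=3c$, is the dimension of the space of locally constant $\FF$-valued functions on the closed geodesics of length $3c$ which change sign under reversal and are supported on exposed, locally minimizing geodesic circles.
\item There are $m$ distinct $3$-dimensional bars born at $\ell_1/3,\dots,\ell_m/3$.
\item If $M$ is an orientable surface, a flat torus, or negatively curved, then for every $k\geq1$ there are $m$ distinct $(2k+1)$-dimensional bars born at the scales $k\ell_i/(2k+1)$.
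\item If the metric is bumpy and $\FF=\FF_2$, then every $r=k\ell_i/(2k+1)$, $k\geq 1$, is a critical value. More precisely, for all small $\eps>0$ the pair $(\Rips(M,r+\eps),\Rips(M,r))$ has nonzero homology in dimensions $2k+\ind(a_i^k)$ and $2k+1+\ind(a_i^k)$.
\end{enumerate}
\end{Theorem}

Earlier results in this direction impose conditions that keep distant points away. Virk \cite{V2} found higher-dimensional bars for circles on surfaces that have a wide annular neighborhood deforming onto the circle without increasing distances. In \cite{V4} he found them for circles that are $1$-Lipschitz retracts of the space. When they apply, these two results also give death times, which ours do not. In \cite{V3} he detected locally shortest circles with small convex neighborhoods by selective Rips complexes; for ordinary Rips complexes that argument needs a convex neighborhood of width greater than $\ell/3$. The local winding numbers of \cite{V3} are the prototype of our $2$-cocycles. Gori\v can and Virk \cite{GV} treat the analogous question one dimension lower, for general compact spaces. The first transition of the round projective space is described in \cite{AHP}.

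The closest recent work is by M\'emoli and Wang \cite{MW}, who develop a critical point theory for the diameter function, following Katz \cite{Ka}. They prove that a homological critical scale in degree $p$ is the diameter of a stationary configuration of at most $p+2$ points, and that regular odd polygons on a geodesic circle in a manifold are stationary. They point out that stationarity alone does not force a change of topology, and they transfer the transitions of a circle to the ambient space by means of a $1$-Lipschitz retraction. In dimension two we replace their necessary condition for births by an exact criterion. In higher dimensions we prove that the transitions occur without a retraction. The geometric reason is Lemma \ref{LemIndec}: for the circles of \cite{V1}, no outside point can be added to a regular odd polygon without increasing its diameter.

Section \ref{SectPre} fixes the terminology and lists the results we quote. Section \ref{SectTri} studies triangles in Rips complexes and proves the connectivity theorem. Section \ref{SectCorr} contains the correspondence theorems in dimension two. Section \ref{SectEnergy} analyzes the energy of star polygons, which is used in Section \ref{SectHigher} to treat all dimensions. Examples are given in Section \ref{SectEx}, and Section \ref{SectFW} describes what remains open.

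\section{Preliminaries}\label{SectPre}

Throughout, $X$ is a compact geodesic space, $M$ is a closed connected smooth Riemannian manifold, and $\FF$ is a field. The complex $\Rips(X,r)$ consists of the finite subsets of diameter less than $r$. We write $R_r$ when the space is clear. A \textbf{geodesic circle} is an isometrically embedded circle with its arclength metric. A \textbf{filling} of a triple of points is a loop obtained by joining them cyclically by shortest paths. Its length is the \textbf{perimeter} of the triple.

In each positive dimension, the Rips persistent homology over $\FF$ is a direct sum of interval modules, or \textbf{bars}, of the form $(a,b]$ \cite{LMO}. Its bonding maps have finite rank \cite[Proposition 5.1]{CSO}. The bar $(a,b]$ is born at $a$ and dies at $b$. Let $b_2(c)$ be the number of $2$-dimensional bars born at $c$, and $d_1(c)$ the number of $1$-dimensional bars dying at $c$. We call $c>0$ a \textbf{critical value} of a functor if, for all small $\eps>0$, it does not take $R_c\to R_{c+\eps}$ to an isomorphism.

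Suppose $X$ is a manifold or a finite graph. Let $\cL(\ell)$ be the normal subgroup of $\pi_1(X)$ generated by the loops shorter than $\ell$. A loop of length $\ell$ is \textbf{indecomposable} if its conjugacy class is not in $\cL(\ell)$; compare the essential circles of \cite{PW}. Such a loop is shortest in its free homotopy class. It is also a geodesic circle, since a shortcut would split it into two shorter loops. A shortest noncontractible loop is indecomposable.

A \textbf{shortest basis} of $H_1(M;\FF)$ is a basis of loops whose increasing sequence of lengths is lexicographically minimal. By the exchange property of bases, no member is a homological combination of shorter loops. So each member is indecomposable.

We quote the following results.

\begin{Theorem}[{\cite[Corollary 5.13, Theorems 5.7, 7.1 and 8.10]{V1}}]\label{ThmVirk}
The spaces $H_1(\Rips(X,r);\FF)$ are finite-dimensional. On a closed manifold or a finite graph, $c$ is a critical value of $\pi_1$ if and only if there is an indecomposable loop of length $3c$. The $1$-dimensional bars of $M$ are $(0,\ell_i/3]$, where the $\ell_i$ are the lengths of a shortest basis.
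\end{Theorem}

\begin{Theorem}[{\cite[Theorem 7.4]{AA}}]\label{ThmAA}
For $k\geq0$ and $\frac{k\ell}{2k+1}<r\leq\frac{(k+1)\ell}{2k+3}$, the Rips complex of a circle of length $\ell$ is homotopy equivalent to $S^{2k+1}$. Inclusions between scales in this interval are homotopy equivalences.
\end{Theorem}

The points of $R_r$ can be viewed as finitely supported probability measures whose support has diameter less than $r$. With the weak (Wasserstein) topology they form the metric thickening of \cite{AAF}.

\begin{Theorem}[\cite{Gi}]\label{ThmGi}
The identity map from $R_r$ to the metric thickening is a weak homotopy equivalence.
\end{Theorem}

Let $\cG(\ell)$ be the compact space of unit speed closed geodesics $\gamma\colon\RR/\ell\ZZ\to M$, with the uniform topology. We write $\gamma^-$ for the reversal of $\gamma$, $\gamma^k$ for its $k$-th iterate, and $\ind$ for the Morse index. We call $\gamma$ \textbf{isolated} if its rotations $\gamma(t+\cdot)$ form an open subset of $\cG(\ell)$. We call it \textbf{locally minimizing} if no loop in some uniform neighborhood of $\gamma$ is shorter.

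\begin{Definition}\label{DefStable}
Let $k\geq1$. A geodesic circle $\gamma\in\cG(\ell)$ is:
\begin{enumerate}
\item $k$-\textbf{exposed} if, for every regular $(2k+1)$-gon on $\gamma$, the only points of $M$ at distance at most $k\ell/(2k+1)$ from all its vertices are the vertices themselves (for $k=1$ we say \textbf{exposed});
\item $k$-\textbf{nonresonant} if every $k\ell$-periodic Jacobi field along $\gamma$ is $\ell$-periodic. Equivalently, no $k$-th root of unity other than $1$ is an eigenvalue of its linearized Poincar\'e map.
\end{enumerate}
A $k$-\textbf{stable family} is a nonempty open and closed subset of $\cG(\ell)$ consisting of $k$-exposed, locally minimizing geodesic circles.
\end{Definition}

Every geodesic circle is $1$-nonresonant. A metric is \textbf{bumpy} if along each closed geodesic, iterates included, the only periodic Jacobi fields are the constant multiples of the velocity. Bumpy metrics are generic \cite{An}. They have finitely many closed geodesics of bounded length up to rotation, and their geodesic circles are $k$-nonresonant for all $k$.

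We will also use the broken geodesic model of the loop space \cite[\S16]{Mi}, \cite{Kl}. Suppose equally spaced points $y_i$ divide a closed geodesic into arcs that are proper subarcs of minimizing geodesics. Then $\sum d(y_i,y_{i+1})^2$ is smooth near this configuration and critical at it. Its Hessian is a positive multiple of the index form on broken Jacobi fields. The index of the Hessian is the Morse index of the closed geodesic, and its kernel consists of the periodic Jacobi fields.

\section{Geometry of triangles in Rips complexes}\label{SectTri}

In this section we show that a new triangle can be reduced to old ones unless it lies on a geodesic circle. We phrase the argument so that it applies both to homotopies and to cocycles.

Choose a midpoint $m(x,y)=m(y,x)$ for each pair of points of $X$, and fix $0<r<s\leq5r/4$. A triangle $\{x,m(x,y),y\}$ with $r\leq d(x,y)<s$ is called \textbf{basic}. It has one edge outside $R_r$, and each edge of $R_s$ outside $R_r$ lies in exactly one basic triangle.

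\begin{Definition}
A permutation invariant set $\cN$ of triples of diameter less than $s$ is \textbf{saturated} if:
\begin{enumerate}
\item it contains the triples with a repeated entry, the triangles of $R_r$, and the basic triangles;
\item whenever it contains three faces of a tetrahedron of $R_s$, it contains the fourth.
\end{enumerate}
\end{Definition}

Rule (2) holds automatically for quadruples with a repeated entry.

\begin{Proposition}\label{PropSat}
Let $\cN$ be saturated.
\begin{enumerate}
\item A triple of diameter less than $s$ with two entries at distance at most $r/12$ belongs to $\cN$.
\item $\cN$ is open and closed in the space of triples of diameter less than $s$.
\item Suppose some triple of diameter less than $s$ is not in $\cN$. Then such triples have a least diameter $c\in[r,s)$, and all of them have perimeter at least $3c$. If one of them has diameter $c$, then each of its fillings is a geodesic circle of length $3c$.
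\end{enumerate}
\end{Proposition}

\begin{proof}
We first prove that a triple $(x,z,y)$ of diameter less than $s$ lies in $\cN$ if
\begin{equation}\label{EqThin}
d(x,z)<r,\qquad d(z,y)<r,\qquad d(x,z)+d(z,y)<4r/3.
\end{equation}
We may assume $d(x,y)\geq r$. Put $m=m(x,y)$, and choose $z'$ on a shortest path from $z$ to $y$ with $d(z',y)=\min\{d(z,y),r/3\}$. Then $d(x,z')<r$ by \eqref{EqThin}, and $d(m,z')<s/2+r/3<r$. The quadruple $(x,y,m,z')$ has one basic face and two faces in $R_r$, so $(x,z',y)\in\cN$. The quadruple $(x,y,z,z')$ now gives $(x,z,y)\in\cN$.

(1) Let the triple be $(x,x',y)$ with $d(x,x')\leq r/12$, and put $z=m(x,y)$. Both $(x,z,y)$ and $(x',z,y)$ satisfy \eqref{EqThin}, and $(x,x',z)$ lies in $R_r$. Hence $(x,x',y)\in\cN$.

(2) Suppose $(x,y,z)$ and $(x',y,z)$ have diameter less than $s$ and $d(x,x')\leq r/12$. By (1), the other two faces of $(x,x',y,z)$ lie in $\cN$. So both triples lie in $\cN$, or neither does. Moving one entry at a time shows that membership is locally constant.

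(3) The minimum exists by (2) and compactness. Take a triple outside $\cN$ with perimeter $p$. Slide its entries along a filling so that the lengths of the three arcs change linearly to $p/3$. No arc becomes longer than the original diameter, so by (2) the final triple is outside $\cN$. Its diameter is at most $p/3$, and thus $p\geq3c$.

If the triple has diameter $c$, all three of its distances therefore equal $c$. Let $\gamma\colon\RR/3c\ZZ\to X$ be a filling, parameterized by arclength. By (2), no triple $(\gamma(t),\gamma(t+c),\gamma(t+2c))$ is in $\cN$. Suppose $\gamma$ is not a geodesic circle. Then for some $t$ the points $\gamma(t)$ and $\gamma(t+3c/2)$ are at distance less than $3c/2$. On a shortest path between them there is a point $w$ with
\[
d(w,\gamma(t))<c,\qquad d(w,\gamma(t+3c/2))<c/2.
\]
This point is at distance less than $c$ from $\gamma(t)$, $\gamma(t+c)$ and $\gamma(t+2c)$. The three faces containing $w$ have perimeter less than $3c$, so they lie in $\cN$. Then so does the fourth face, a contradiction.
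\end{proof}

\begin{Theorem}[Connectivity Theorem]\label{ThmConn}
Let $X$ be a compact geodesic space and $0<r<s$. If no geodesic circle in $X$ has length in $[3r,3s)$, then the pair $(R_s,R_r)$ is $2$-connected. In particular, the inclusion induces an isomorphism on $\pi_1$ and epimorphisms on $\pi_2$ and $H_2$.
\end{Theorem}

\begin{proof}
By subdividing $[r,s]$ we may assume $s\leq5r/4$. Let $K$ be the union of $R_r$ and the basic triangles. It contains the $1$-skeleton of $R_s$ and deformation retracts onto $R_r$. Let $\cN$ consist of the triples with a repeated entry and of the triangles that can be homotoped into $K$ relative to their boundary. A face of a tetrahedron is homotopic, relative to its boundary, to the union of the other three. So $\cN$ is saturated, and by Proposition \ref{PropSat}(3) it contains every triangle of $R_s$. Hence $(R_s,K)$ is $2$-connected.
\end{proof}

By the Arzel\`a--Ascoli theorem, the set of lengths of geodesic circles is closed in $(0,\infty)$. Consequently, \emph{every $2$-dimensional bar of a compact geodesic space is born at $0$ or at one third of the length of a geodesic circle.}

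\section{The correspondence theorems in dimension two}\label{SectCorr}

We now count the bars born at a given scale, first in an arbitrary compact geodesic space and then on a manifold.

\subsection{Geodesic spaces}

Let $T_c\subset X^3$ be the compact set of triples of diameter at most $c$. Let $Z(c)$ be the space of locally constant alternating functions $\omega\colon T_c\to\FF$ which vanish on triples of perimeter less than $3c$ and satisfy
\begin{equation}\label{EqCocycle}
\omega(x,y,z)-\omega(w,y,z)+\omega(w,x,z)-\omega(w,x,y)=0
\end{equation}
for all quadruples of diameter at most $c$.

\begin{Theorem}[Persistence-cocycle correspondence]\label{ThmCocycle}
For every compact geodesic space and every $c>0$,
\[
d_1(c)+b_2(c)=\dim Z(c).
\]
If $\omega\in Z(c)$ is nonzero on a triple, then each filling of the triple is a geodesic circle of length $3c$.
\end{Theorem}

\begin{proof}
We compute $J=\varinjlim_{s\downarrow c}H^2(R_s,R_c;\FF)$ in two ways.

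First, $H^2(R_s,R_c)$ is an extension of the kernel of $H^2(R_s)\to H^2(R_c)$ by the cokernel of $H^1(R_s)\to H^1(R_c)$. Only finitely many $1$-dimensional bars contain $c$, so the cokernel has dimension $d_1(c)$ for $s$ close to $c$. The kernel is a product of copies of $\FF$, indexed by the $2$-dimensional bars that contain $s$ but not $c$. Since bonding maps have finite rank, an element of this product has finite support after restriction to any smaller scale. After a further restriction it is supported on bars born at $c$. So the kernels have a direct limit of dimension $b_2(c)$, and $\dim J=d_1(c)+b_2(c)$.

Second, let $c<s\leq5c/4$ and use Section \ref{SectTri} with $r=c$. Let $Z_s$ be the space of alternating $2$-cocycles on $R_s$ that vanish on $R_c$ and on the basic triangles. Edges outside $R_c$ correspond bijectively to basic triangles, so each class in $H^2(R_s,R_c)$ has exactly one representative in $Z_s$. Thus $J=\varinjlim Z_s$.

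The zero set of $\omega\in Z_s$ is saturated. By Proposition \ref{PropSat}(1) and \eqref{EqCocycle}, a small move of one entry does not change the value of $\omega$, so $\omega$ is locally constant. By Proposition \ref{PropSat}(3) it vanishes on triples of perimeter less than $3c$. Restriction to $T_c$ therefore defines a map $J\to Z(c)$. This map is injective, because a locally constant function vanishing on $T_c$ vanishes on all triples of diameter less than some $s'>c$.

To see that it is surjective, take $\omega\in Z(c)$. Choose $0<\rho<c/12$ so that $\omega$ agrees on any two triples of $T_c$ that are $2\rho$-close, entry by entry. By compactness, if $s$ is close to $c$, each quadruple of diameter less than $s$ is $\rho$-close to one of diameter at most $c$. Extend $\omega$ to triples of diameter less than $s$ by using the value at any $\rho$-close triple of $T_c$. The extension is an alternating cocycle. It vanishes on $R_c$, and also on basic triangles because $2s+6\rho<3c$. So it lies in $Z_s$.

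The last assertion is Proposition \ref{PropSat}(3), applied to the zero set of this extension.
\end{proof}

\subsection{Riemannian manifolds}

On a manifold, two closed geodesics that share an arc coincide. This makes equation \eqref{EqCocycle} easy to solve.

\begin{Theorem}[Persistence-circle correspondence]\label{ThmCount}
Let $M$ be a closed Riemannian manifold and $c>0$. Then $d_1(c)+b_2(c)$ is the dimension of the space of locally constant functions $f\colon\cG(3c)\to\FF$ which satisfy $f(\gamma^-)=-f(\gamma)$ and are nonzero only on exposed, locally minimizing geodesic circles.
\end{Theorem}

\begin{proof}
Write $\tau(\gamma)=(\gamma(0),\gamma(c),\gamma(2c))\in T_c$. Given $\omega\in Z(c)$, put $f=\omega\circ\tau$. This function is locally constant, hence invariant under rotation, and it changes sign under reversal. By Theorem \ref{ThmCocycle} it determines $\omega$.

Suppose $f(\gamma)\neq0$. Then $\tau(\gamma)$ has perimeter $3c$, so $\gamma$ is one of its fillings and is a geodesic circle. If shorter loops converged to $\gamma$, triples of perimeter less than $3c$ would converge to $\tau(\gamma)$. This is impossible, because the extension of $\omega$ to $Z_s$ is locally constant and vanishes on those triples. So $\gamma$ is locally minimizing.

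Next let $(x,y,z)$ be an equidistant triple on $\gamma$, and let $w$ be within distance $c$ of all three points. By \eqref{EqCocycle}, $\omega$ is nonzero on another face, say $(w,y,z)$. Take a filling of this face that uses the arc of $\gamma$ from $y$ to $z$. It is a geodesic circle of length $3c$ sharing an arc with $\gamma$, so it is $\gamma$ and $w=x$. Thus $\gamma$ is exposed.

Conversely, let $f$ be as in the statement and let $\cK$ be its support, an open and closed set. On a geodesic circle of length $3c$, the arcs of length $c$ are the unique shortest paths between their endpoints. So $\tau$ is injective on $\cK$. Put $\omega(\tau(\gamma))=f(\gamma)$ for $\gamma\in\cK$, and $\omega=0$ elsewhere. This function is alternating, and its support $\tau(\cK)$ is compact.

A triple of $T_c$ close to $\tau(\gamma)$, $\gamma\in\cK$, has a filling close to $\gamma$ of length at most $3c$. As $\gamma$ is locally minimizing, the filling has length $3c$ and is itself locally minimizing. So the filling is a closed geodesic $\gamma'$ close to $\gamma$, and the triple is $\tau(\gamma')$. Hence $\omega$ is locally constant. Finally, if a quadruple of diameter at most $c$ has a face in $\tau(\cK)$, it has a repeated entry, since the circles of $\cK$ are exposed. Then \eqref{EqCocycle} holds because $\omega$ is alternating. So $\omega\in Z(c)$, and $\omega\circ\tau=f$.
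\end{proof}

Together with Theorem \ref{ThmVirk} this proves Theorem \ref{ThmMain}(1). If $\cG(3c)$ has finitely many components, the dimension in question is the number of unordered pairs $\{\cK,\cK^-\}$, where $\cK$ is a component that is a $1$-stable family. Components with $\cK=\cK^-$ are counted only in characteristic $2$.

\begin{Corollary}
For a bumpy metric, the total number of $2$-dimensional bars is $\beta_2-\beta_1+\nu$. Here $\beta_i=\dim H_i(M;\FF)$, and $\nu$ is the number of exposed, locally minimizing geodesic circles, counted as subsets of $M$.
\end{Corollary}

\begin{proof}
Geodesic circles have length at most $2\diam M$, so $\nu$ is finite. Summing Theorem \ref{ThmCount} over $c$ gives $\nu-\beta_1$ bars with positive birth. Since $R_r\simeq M$ for small $r$ \cite{Ha}, exactly $\beta_2$ bars are born at $0$.
\end{proof}

\subsection{Critical values of the fundamental group}

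The next lemma supplies stable families, for all $k$ at once.

\begin{Lemma}\label{LemIndec}
Let $\gamma$ be an indecomposable loop of length $\ell$ in $M$. The members of $\cG(\ell)$ freely homotopic to $\gamma$ form a $k$-stable family for every $k\geq1$.
\end{Lemma}

\begin{proof}
The set is open and closed, because nearby loops are freely homotopic. Its members are indecomposable, so they are locally minimizing geodesic circles. It remains to prove that an indecomposable $\gamma$ is $k$-exposed.

Put $n=2k+1$ and $r=k\ell/n$. Let $p_i$, $i\in\ZZ_n$, be the vertices of a regular $n$-gon in their order along $\gamma$, and suppose $d(w,p_i)\leq r$ for all $i$. Join $w$ to each $p_i$ by a shortest path. Up to conjugation, $\gamma$ is the product of the $n$ loops that go from $w$ to $p_i$, along $\gamma$ to $p_{i+1}$, and back to $w$. Each has length at most
\[
2r+\ell/n=\ell.
\]
One of them is not in $\cL(\ell)$. That loop has length exactly $\ell$ and is indecomposable, so it is a closed geodesic. It shares an arc with $\gamma$ and therefore equals $\gamma$. Its side from $p_{i+1}$ to $w$ has length $r$, so $w=p_{i+1+k}$.
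\end{proof}

\begin{Corollary}\label{CorDetect}
On a closed Riemannian manifold, each critical value $c$ of $\pi_1$ is the death of a $1$-dimensional bar or the birth of a $2$-dimensional bar over $\FF_2$. In fact $d_1(c)+b_2(c)$ is at least the number of free homotopy classes, up to reversal, of indecomposable loops of length $3c$.
\end{Corollary}

\begin{proof}
Such a class exists by Theorem \ref{ThmVirk}. For each class let $\cK$ be the family of Lemma \ref{LemIndec}, and apply Theorem \ref{ThmCount} to the indicator functions of the sets $\cK\cup\cK^-$.
\end{proof}

\section{The energy of star polygons}\label{SectEnergy}

At the scale $k\ell/(2k+1)$, the longest diagonals of a regular $(2k+1)$-gon form a star that runs $k$ times around the circle. This section describes the energy near such stars. The use of the cyclic symmetry of an iterate goes back to Gromoll and Meyer \cite{GM}.

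Fix $k\geq1$ and put $n=2k+1$, $r=k\ell/n$ and $e=nr^2$. Let $\cK=\cK^-\subset\cG(\ell)$ be a $k$-stable family of $k$-nonresonant circles. Index the entries of $x\in M^n$ by $\ZZ_n$, and define
\[
E(x)=\sum_jd(x_j,x_{j+1})^2,\qquad S=\{(\gamma(jr))_{j\in\ZZ_n}:\gamma\in\cK\}.
\]
The set $S$ is compact and invariant under the dihedral group $D_n$, which acts on the indices. For $x\in S$, consecutive entries are at distance $r$, and other pairs of distinct entries are at distance between $\ell/n$ and $r-\ell/n$. Since $r<\ell/2$, the function $E$ is smooth near $S$. On $S$ we have $E=e$ and $dE=0$. Let $S_\gamma\subset S$ be the circle formed by the stars of all rotations of $\gamma$.

\begin{Proposition}\label{PropEnergy}
The function $\gamma\mapsto\ind(\gamma^k)$ is locally constant on $\cK$. Suppose it has the constant value $\lambda$. Then there is a $D_n$-invariant open neighborhood $P$ of $S$ with the following properties.
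\begin{enumerate}
\item There is a $D_n$-invariant submanifold $W\supset S$ of codimension $\lambda$, closed in $P$, such that $E>e$ on $W\setminus S$.
\item For each $\gamma\in\cK$ there is an arbitrarily thin, $\ZZ_n$-invariant bundle $\cB\subset P$ of closed $\lambda$-discs with zero section $S_\gamma$. Its fibers are transverse to $W$, we have $E<e$ on $\cB\setminus S_\gamma$, and each $b\in\cB$ is equilateral: $d(b_j,b_{j+1})$ does not depend on $j$.
\item At each $x\in S$, the Hessian of $E$ is positive definite on each factor $T_{x_j}M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
To make the symmetry of $\gamma^k$ visible, we pass to polygons with $N=kn$ vertices. Put
\[
E_N(y)=k\sum_{i\in\ZZ_N}d(y_i,y_{i+1})^2,\qquad S_N=\{(\gamma(i\ell/n))_{i\in\ZZ_N}:\gamma\in\cK\}.
\]
The shift of indices by $n$ generates an isometric action of $\ZZ_k$ on $M^N$ that preserves $E_N$. Its fixed set $F\cong M^n$ contains $S_N$. If $y\in F$ is close to $S_N$, the geodesic polygon $y_0,\dots,y_{n-1}$ is close to a member of $\cK$, so its length $L$ is at least $\ell$. Hence
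\[
E_N(y)\geq k^2L^2/n\geq e.
\]
If $E_N(y)=e$, the polygon is equilateral, has length $\ell$, and is locally minimizing. It is then a closed geodesic close to $\cK$, so it belongs to $\cK$ and $y\in S_N$.

Let $V$ be the normal bundle of $F$. By symmetry $dE_N$ vanishes on $V$, and along $S_N$ the Hessian of $E_N$ splits as a sum of forms on $TF$ and on $V$. It is nonnegative on $TF$. By nonresonance its kernel lies in $TF$. So it is nondegenerate on $V$, with index $\ind(\gamma^k)$. This proves local constancy.

Over a small invariant neighborhood of $S_N$ in $F$, let $V^+\subset V$ be the sum of the positive eigenspaces of the Hessian on $V$. Let $W_N$ be the image of a small open disc bundle of $V^+$ under the exponential map. It is a $D_N$-invariant submanifold of codimension $\lambda$, closed in a neighborhood of $S_N$. For small $v\in V_y^+\setminus\{0\}$ we have $E_N(\exp_yv)>E_N(y)$. Hence $E_N>e$ on $W_N\setminus S_N$, and the Hessian of $E_N$ is nonnegative on $TW_N$ along $S_N$.

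(1) Near $S$, subdividing each edge into $k$ equal parts defines a smooth $D_n$-equivariant map $\sigma$ into $M^N$, with $E_N\circ\sigma=E$ and $\sigma^{-1}(S_N)=S$. For $x\in S$ let $U_x$ be the sum of the negative eigenspaces of the Hessian of $E$. It has dimension $\lambda$. The Hessian of $E_N$ is negative definite on $d\sigma(U_x)$, so $d\sigma(U_x)$ is a complement of $TW_N$. Thus $\sigma$ is transverse to $W_N$ along $S$. For small $P$, the set $W=P\cap\sigma^{-1}(W_N)$ has the required properties, and $U_x$ is a complement of $T_xW$.

(2) The Hessian of $E$ splits into its parts tangent and perpendicular to $\gamma$, and the tangent part is nonnegative. So $U_x$ consists of perpendicular variations. The differential at $x$ of the edge length map $(d(x_j,x_{j+1}))_j$ kills perpendicular variations, and it maps the tangent ones onto the hyperplane of vectors with sum zero. Consequently the equilateral polygons near $S$ form a submanifold, whose tangent space at $x$ contains $U_x$. Apply the exponential map of this submanifold to a small disc bundle of $U$ over $S_\gamma$. The image is the required $\cB$.

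(3) A nonzero variation of $x_j$ alone gives a broken Jacobi field supported on an arc of length $2r<\ell$. We may regard it as an $\ell$-periodic field along $\gamma$. The index form is nonnegative on such fields, because $\gamma$ is locally minimizing. If it vanished on this field, the field would lie in its kernel. It would then be a nonzero Jacobi field vanishing on an interval, which is impossible.
\end{proof}

\section{The structure of persistence in higher dimensions}\label{SectHigher}

We turn the submanifold $W$ into a relative cocycle of the Rips filtration and the disc bundle $\cB$ into a relative cycle, and show that they pair nontrivially. Replacing clusters of points by their means is a device used for spheres in \cite{AAF}. For the role of odd polygons in the thickenings of a circle, see \cite{Mo}.

\begin{Theorem}[Persistence-iterate correspondence]\label{ThmHigher}
Let $\cK\subset\cG(\ell)$ be a $k$-stable family of $k$-nonresonant circles. Let $\gamma\in\cK$, $\lambda=\ind(\gamma^k)$ and $r=k\ell/(2k+1)$. If $\chr\FF\neq2$, assume that $\lambda=0$ and $\cK\cap\cK^-=\emptyset$. Then the following hold for all small $\eps>0$.
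\begin{enumerate}
\item $H_{2k+\lambda}(R_{r+\eps},R_r;\FF)\neq0$.
\item If $\gamma$ is isolated or $[\gamma]\neq0$ in $H_1(M;\FF)$, then $H_{2k+\lambda+1}(R_{r+\eps},R_r;\FF)\neq0$.
\item If the hypothesis of (2) holds and $\lambda=0$, then the generator of $H_{2k+1}(\Rips(\gamma,r+\eps);\FF)$ maps to a class of $R_{r+\eps}$ that does not come from $R_r$, and a $(2k+1)$-dimensional bar is born at $r$. Finitely many such circles give distinct bars, provided the corresponding sets $\cK\cup\cK^-$ are pairwise disjoint.
\end{enumerate}
\end{Theorem}

\begin{proof}
Replace $\cK$ by its part on which the index is $\lambda$, or by the rotations of $\gamma$ if $\gamma$ is isolated. Apply Section \ref{SectEnergy} to $\cK\cup\cK^-$. By Theorem \ref{ThmGi} we may give all Rips complexes the topology of metric thickenings.

\emph{Step 1: a finite-dimensional model.} Shrink $P$ so that each $x\in P$ has distinct entries, and two entries are at distance greater than $r-\ell/(2n)$ exactly when they are consecutive. Then the set of entries determines $x$ up to $D_n$. Let $\Delta$ be the open simplex of positive weights $(w_j)_{j\in\ZZ_n}$ with sum $1$. The measures $\sum w_j\delta_{x_j}$ with $x\in P$ and $w\in\Delta$ form the manifold
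\[
Q=(P\times\Delta)/D_n.
\]
The uniform measures on the polygons of $W$ form a submanifold $\overline W$ of codimension $2k+\lambda$, closed in $Q$. Let
\[
\Theta\in H^{2k+\lambda}(Q,Q\setminus\overline W;\FF)
\]
be its Thom class. In characteristic $2$ no orientation is needed. Otherwise $\lambda=0$, and we may take $P$ to be the union of two disjoint open sets, corresponding to $\cK$ and $\cK^-$, which the reflections interchange. Cyclic permutations of odd order preserve the orientation of $\Delta$, so $\overline W$ is then cooriented.

\emph{Step 2: clusters.} Embed $M$ smoothly in a Euclidean space, and let $\pi$ be the nearest point projection of a tubular neighborhood onto $M$. In this step and the next, balls, means and variances are Euclidean. Near $S$ put
\[
\widetilde E(z)=E(\pi z_0,\dots,\pi z_{n-1})+\sum_j|z_j-\pi z_j|^2.
\]
Since $dE=0$ on $S$, Proposition \ref{PropEnergy}(3) shows that along $S$ the Hessian of $\widetilde E$ in each single variable is positive definite. By compactness there are $\delta,\kappa>0$ and a compact set $P_1\subset P$ such that, for every $x\in S$:
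\begin{itemize}
\item the closed balls $\overline B(x_j,\delta)$ are more than $10\delta$ apart;
\item $\pi$ maps the product of these balls into $P_1$;
\item $\widetilde E(z)-\kappa\sum|z_j|^2$ is convex in each variable separately on this product.
\end{itemize}

For $0<\delta'<\delta$, let $\widetilde O$ be the set of probability measures on $M$ that give positive mass to each of the open balls $B(x_j,\delta')$, for some $x\in S$. This set is open in the weak topology. Put $O=\widetilde O\cap R_{r+\eps}$.

If $\delta'$ and $\eps$ are small, each $\mu\in O$ is supported in $\bigcup_jB(x_j,\delta)$. Indeed, otherwise we could let $\delta',\eps\to0$ and pass to a limit. This would give $x\in S$ and a point that is within distance $r$ of every $x_j$ but differs from all of them, although the circles are $k$-exposed. Fix such a $\delta'$. We will decrease $\eps$ once more.

Write $\mu\in O$ as $\sum w_j\mu_j$, where $\mu_j$ is a probability measure in $B(x_j,\delta)$. Let $m_j$ be the mean of $\mu_j$, put $b_j=\pi(m_j)$, and define
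\[
\Phi\colon O\to Q,\qquad\Phi(\mu)=\sum_jw_j\delta_{b_j}.
\]
The partition of $\supp\mu$ into clusters does not depend on the choice of $x$, and one choice of $x$ works on a neighborhood of $\mu$. So $\Phi$ is well defined and continuous. Jensen's inequality, applied to one variable at a time, gives
\begin{equation}\label{EqJensen}
\begin{split}
E(b)+\sum_j|m_j-b_j|^2+\kappa\sum_j\Var(\mu_j)
&\leq\int E\,d(\mu_0\otimes\dots\otimes\mu_{n-1})\\
&\leq n\,(\diam\supp\mu)^2.
\end{split}
\end{equation}

\emph{Step 3: the cocycles.} Let $A=\Phi^{-1}(\overline W)$. For $\mu\in A$ we have $E(b)\geq e=nr^2$, so \eqref{EqJensen} shows that $A\cap R_r=\emptyset$.

We claim that $A$ is closed in $R_{r+\eps}$ when $\eps$ is small. For $\mu\in A$, the right side of \eqref{EqJensen} is less than $n(r+\eps)^2$. Hence, as $\eps\to0$, the quantities $E(b)-e$, $|m_j-b_j|$ and $\Var(\mu_j)$ tend to $0$ uniformly on $A$. The polygon $b$ lies in the compact set $W\cap P_1$, on which $E>e$ away from $S$. So $b$ approaches $S$. Thus $A$ approaches the compact set of uniform measures on the polygons of $S$, which lies in $\widetilde O$. For small $\eps$ the closure of $A$ therefore lies in $\widetilde O$. As $A$ is closed in $O$, the claim follows.

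For $\xi\in H^*(Q;\FF)$, excision and restriction now carry $\Phi^*(\Theta\smile\xi)$ along
\[
H^*(O,O\setminus A)\cong H^*(R_{r+\eps},R_{r+\eps}\setminus A)\longrightarrow H^*(R_{r+\eps},R_r).
\]
Denote the resulting class by $\Omega(\xi)$.

\emph{Step 4: the cycles.} For $v\in\RR^n$ with $\sum v_j=0$, put $u_j=v_{j+1}-v_j$. The map $v\mapsto u$ is a linear automorphism of the hyperplane of vectors with sum zero. So $\DD=\{v:|u|\leq1\}$ is a closed $2k$-disc. Define weights $w_j(v)$ with sum $1$ by
\[
w_j(v)\ \text{ proportional to }\ \max\{1-|u|^2-u_j,\,0\}.
\]
The numbers on the right never all vanish. The weights are equal only for $v=0$, and $v\mapsto w(v)$ is a diffeomorphism near $0$.

Take $\cB$ from Proposition \ref{PropEnergy}(2). The common edge length $a(b)$ of $b\in\cB$ is at most $r$, and it is less than $r$ on $\partial\cB$. For a small $\eta>0$, let $x_j(b,v)$ be obtained by moving $b_j$ the signed distance $\eta v_j$ along the closed geodesic polygon $b$. Then
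\begin{equation}\label{EqEdges}
d\big(x_j(b,v),x_{j+1}(b,v)\big)\leq a(b)+\eta u_j.
\end{equation}
Choose $\cB$ thin and then $\eta$ small, so that $x(b,v)$ always lies in $P$ and in the $\delta'$-balls of a member of $S$, so that $\eta<\eps$, and so that $a+\eta<r$ on $\partial\cB$. Put
\[
\Psi(b,v)=\sum_jw_j(v)\,\delta_{x_j(b,v)}.
\]
Nonconsecutive entries are at distance less than $r$. So by \eqref{EqEdges}, $\Psi$ takes values in $R_{r+\eps}$ and maps $\partial\cB\times\DD$ into $R_r$. On $\cB\times\partial\DD$, a positive weight $w_j$ forces $u_j<0$, and then the edge from $x_j$ to $x_{j+1}$ is shorter than $r$. Hence this part of the boundary also maps into $R_r$.

The construction is invariant under cyclic shifts of the indices. It gives a continuous map
\[
\Psi\colon(Y,\partial Y)\to(R_{r+\eps},R_r),\qquad Y=(\cB\times\DD)/\ZZ_n.
\]
Here $Y$ is a bundle of $(2k+\lambda)$-discs over the circle $C=S_\gamma/\ZZ_n$. It is orientable if $\lambda=0$.

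\emph{Step 5: the pairing.} If $\Psi(b,v)\in O$, then each cluster is a single point and $\Phi\Psi(b,v)=\Psi(b,v)$. This measure lies in $\overline W$ only if $v=0$ and $b\in W$, that is, only on the zero section $C$. So $\Psi^{-1}(A)=C$.

Near a point of $S_\gamma$, let $g$ be a submersion to $\RR^\lambda$ with zero set $W$. On the fiber of $Y$ through that point, the component of $\Phi\Psi$ normal to $\overline W$ is
\[
(b,v)\mapsto\big(g(x(b,v)),\,w(v)-w(0)\big).
\]
Decreasing $\eta$ to $0$ creates no new zeros, and it deforms this map to the local diffeomorphism $(b,v)\mapsto(g(b),w(v)-w(0))$. So its local degree is $\pm1$, and $\Theta$ pulls back to a Thom class of $Y$. In particular $\Omega(1)$ is nonzero on a fiber, which proves (1). Moreover, if we identify $C$ with its image in $Q$, then for $\xi\in H^1(Q;\FF)$,
\begin{equation}\label{EqPair}
\big\langle\Omega(\xi),\Psi_*[Y,\partial Y]\big\rangle=\pm\langle\xi,[C]\rangle.
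\end{equation}

To prove (2) we need $\xi$ with $\langle\xi,[C]\rangle\neq0$. If $\gamma$ is isolated, choose $P$ to be a tubular neighborhood of $S$. Then $Q$ retracts onto $C$, and $\xi$ exists. If $[\gamma]\neq0$, choose $\theta\in H^1(M;\FF)$ with $\theta[\gamma]\neq0$. The pairs $(\mu,p)$ with $\mu\in Q$ and $p\in\supp\mu$ form an $n$-fold cover of $Q$. Pull $\theta$ back by $(\mu,p)\mapsto p$, and let $\xi$ be the transfer of this class. The preimage of $C$ is a circle mapped homeomorphically onto $\gamma$, so $\langle\xi,[C]\rangle=\pm\theta[\gamma]\neq0$.

For (3), note that $\cB=S_\gamma$ when $\lambda=0$. Hence $\Psi$ maps into the pair $(\Rips(\gamma,r+\eps),\Rips(\gamma,r))$. By Theorem \ref{ThmAA}, $H_{2k}(\Rips(\gamma,r))=0$, so the relative class of $\Psi$ comes from a class in $H_{2k+1}(\Rips(\gamma,r+\eps))\cong\FF$. By \eqref{EqPair}, its image $z\in H_{2k+1}(R_{r+\eps})$ does not come from $R_r$. By Theorem \ref{ThmAA} again, $z$ comes from $R_{r+\eps'}$ for every $0<\eps'<\eps$. So $z$ is supported on bars born no later than $r$, and one of them is born exactly at $r$.

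For several circles of the same length from disjoint families, choose the neighborhoods $P$ disjoint. The cycle of one circle then misses the sets $A$ of the others, so the matrix of pairings is diagonal. The classes $z$ are thus independent modulo the image of $H_{2k+1}(R_r)$, and they account for as many bars born at $r$. Circles of different lengths give different births.
\end{proof}

In particular, every isolated, exposed, locally minimizing geodesic circle of length $\ell$ starts a $3$-dimensional bar at $\ell/3$, over every field. This includes contractible circles. We can now complete the proof of the theorem from the introduction.

\begin{proof}[Proof of Theorem \ref{ThmMain}(2)--(4)]
By Lemma \ref{LemIndec}, the members of $\cG(\ell_i)$ freely homotopic to $a_i$ form a family $\cK_i$ that is $k$-stable for all $k$. The classes $[a_i]$ are linearly independent, so the sets $\cK_i\cup\cK_i^-$ are pairwise disjoint. If $\chr\FF\neq2$, then $[a_i]\neq-[a_i]$ and $\cK_i\cap\cK_i^-=\emptyset$. For $k=1$ nonresonance is automatic and $\lambda=0$, so Theorem \ref{ThmHigher}(3) gives (2). Bumpy metrics are nonresonant, so Theorem \ref{ThmHigher}(1) and (2) give (4).

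For (3) we must check that each $\gamma\in\cK_i$ is $k$-nonresonant, with $\ind(\gamma^k)=0$. In negative curvature the index form is positive definite on perpendicular fields. On a flat torus it is nonnegative, and the periodic Jacobi fields are the constant ones.

On an orientable surface with curvature $K$, the index form on perpendicular fields is given by the operator $-d^2/dt^2-K(\gamma(t))$ on $\RR/k\ell_i\ZZ$. Its lowest eigenvalue is simple and has a positive eigenfunction. Translation by $\ell_i$ commutes with the operator, so this eigenfunction is $\ell_i$-periodic. Since $\gamma$ is locally minimizing, the lowest eigenvalue is nonnegative. Hence the index is $0$, and any element of the kernel is $\ell_i$-periodic.
\end{proof}

\begin{Corollary}\label{CorInfinite}
Suppose $M$ contains an isolated indecomposable circle of length $\ell$. This is the case if $M$ is not simply connected and has finitely many shortest noncontractible closed geodesics up to rotation, for instance if its metric is also bumpy. Then $k\ell/(2k+1)$ is a critical value of mod $2$ homology for all $k$ coprime to some fixed integer. Moreover, the mod $2$ barcode of $M$ is nonempty in arbitrarily high dimensions.
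\end{Corollary}

\begin{proof}
The rotations of the circle form a $k$-stable family for all $k$, by Lemma \ref{LemIndec}. The circle is $k$-nonresonant whenever $k$ is coprime to the orders of the roots of unity among the eigenvalues of its linearized Poincar\'e map. Theorem \ref{ThmHigher}(1) then gives $H_j(R_{r+\eps},R_r;\FF_2)\neq0$ for some $j\geq2k$. So $H_j(R_{r+\eps};\FF_2)\neq0$ or $H_{j-1}(R_r;\FF_2)\neq0$.
\end{proof}

\section{Examples}\label{SectEx}

The first example illustrates the count. The other two show that both hypotheses of Corollary \ref{CorDetect}, on the field and on the space, are needed.

\begin{Example}
On the flat hexagonal torus whose shortest closed geodesics have length $\ell$, the space $\cG(\ell)$ has six components. All consist of indecomposable circles, and reversal groups them into three pairs. Two $1$-dimensional bars die at $\ell/3$. So over every field exactly one $2$-dimensional bar is born at $\ell/3$. Applying Theorem \ref{ThmHigher} to the three pairs gives at least three $(2k+1)$-dimensional bars born at $k\ell/(2k+1)$, for every $k\geq1$.
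\end{Example}

\begin{Example}
Let $M=\RR P^q$, $q\geq2$, with the metric of curvature $1$. The projective lines are indecomposable, so $\pi/3$ is a critical value of $\pi_1$. The space $\cG(\pi)$ is connected. By Theorem \ref{ThmCount}, $d_1(\pi/3)=b_2(\pi/3)=0$ over every field of characteristic other than $2$.

All perpendicular Jacobi fields along a line $\gamma$ are $\pi$-periodic, so lines are $k$-nonresonant for all $k$. Also $\ind(\gamma^k)=(k-1)(q-1)$. By Theorem \ref{ThmHigher}, every $k\pi/(2k+1)$ is a critical value of mod $2$ homology, with nonzero relative homology in dimension $2k+(k-1)(q-1)$ and in the next one. Note that $M$ does not retract onto a line, even continuously.
\end{Example}

\begin{Example}
Let $K_0$ be a finite connected flag complex with nontrivial perfect fundamental group, and let $L$ be the cone over $K_0$. Let $K\subset L$ be the union of $K_0$ and the cone over a spanning tree of $K_0$. Then $L$ is a contractible flag complex, $K\simeq K_0$, and $K$ contains every edge of $L$. Form a metric graph $X$ from the $1$-skeleton of $L$, with edges of length $1$, as follows. For each triangle of $K$, add a new vertex and join it to the three corners by edges of length $3/5$.

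Map $X$ to $K$ by sending the new vertices to barycenters. A simple cycle of length less than $3$ maps into one triangle of $K$, or into two triangles sharing an edge. So $\cL(3)$ maps trivially to $\pi_1(K)$. Since $L$ is simply connected and $K$ is not, the boundary of some triangle of $L$ is noncontractible in $K$. This boundary is indecomposable in $X$, so $1$ is a critical value of $\pi_1$.

Now let $\omega\in Z(1)$. Its values on the triangles of $L$ form a simplicial $2$-cocycle. By \eqref{EqCocycle} applied to the new vertices, this cocycle vanishes on $K$. There are no relative $1$-cochains, and $H^2(L,K;\FF)\cong H^1(K;\FF)=0$, so the cocycle is zero. Every geodesic circle of length $3$ in $X$ bounds a triangle of $L$, and $\omega$ is constant as an equidistant triple rotates along it. Hence $\omega=0$. By Theorem \ref{ThmCocycle}, $d_1(1)=b_2(1)=0$ over every field.
\end{Example}

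\section{Discussion and future work}\label{SectFW}

The results on births in dimension two, Corollary \ref{CorDetect}, and the three-dimensional bars of a shortest basis need no assumption on the Riemannian metric. The following questions are not settled here.
\begin{itemize}
\item \textbf{Resonances.} For $k\geq2$ we do not know whether $k\ell/(2k+1)$ is a critical value for every indecomposable circle on every closed manifold. Lemma \ref{LemIndec} holds in that generality. However, at a resonance the Hessian on the bundle $V$ degenerates, and our construction of $W$ fails. For the same reason we have not proved that \emph{every} closed Riemannian manifold with nontrivial fundamental group has Rips homology in arbitrarily high dimensions.
\item \textbf{Death times.} We locate births but do not determine when the bars die. By \cite{MW}, deaths in dimension two occur at diameters of stationary configurations of at most four points. An exact criterion for them, comparable to Theorem \ref{ThmCount}, would complete the list of endpoints of two-dimensional bars.
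\item \textbf{Branching spaces.} The last example shows that dimensions one and two can miss a critical value of $\pi_1$ in a general compact geodesic space. We do not know whether all dimensions together can miss it over every field.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. 290 (2017), 1--40.

\bibitem{AAF} M. Adamaszek, H. Adams and F. Frick, \emph{Metric reconstruction via optimal transport}, SIAM J. Appl. Algebra Geom. 2 (2018), 597--619.

\bibitem{AHP} H. Adams, M. Heim and C. Peterson, \emph{Metric thickenings and group actions}, arXiv:1911.00732.

\bibitem{An} D. V. Anosov, \emph{On generic properties of closed geodesics}, Math. USSR-Izv. 21 (1983), 1--29.

\bibitem{CSO} F. Chazal, V. de Silva and S. Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata 173 (2014), 193--214.

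\bibitem{Gi} P. Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, arXiv:2303.01019.

\bibitem{GV} P. Gori\v can and \v Z. Virk, \emph{Critical edges in Rips complexes and persistence}, arXiv:2304.05185.

\bibitem{GM} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969), 493--510.

\bibitem{Ha} J.-C. Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, in: Prospects in Topology, Ann. of Math. Stud. 138, Princeton Univ. Press, 1995, 175--188.

\bibitem{Ka} M. Katz, \emph{On neighborhoods of the Kuratowski imbedding beyond the first extremum of the diameter functional}, Fund. Math. 137 (1991), 161--175.

\bibitem{Kl} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{LMO} S. Lim, F. M\'emoli and O. B. Okutan, \emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius}, Algebr. Geom. Topol. 24 (2024), 1019--1100.

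\bibitem{MW} F. M\'emoli and Q. Wang, \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Ann. of Math. Stud. 51, Princeton Univ. Press, 1963.

\bibitem{Mo} M. Moy, \emph{Vietoris--Rips metric thickenings of the circle}, arXiv:2206.03539.

\bibitem{PW} C. Plaut and J. Wilkins, \emph{Discrete homotopies and the fundamental group}, Adv. Math. 232 (2013), 271--294.

\bibitem{V1} \v Z. Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces}, J. Topol. Anal. 12 (2020), 169--207; arXiv:1709.05164.

\bibitem{V2} \v Z. Virk, \emph{Footprints of geodesics in persistent homology}, arXiv:2103.07158.

\bibitem{V3} \v Z. Virk, \emph{Persistent homology with selective Rips complexes detects geodesic circles}, arXiv:2108.07460.

\bibitem{V4} \v Z. Virk, \emph{Contractions in persistence and metric graphs}, arXiv:2201.11478.

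\end{thebibliography}

\end{document}
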